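\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}

\title[Drops of local dimension in Lagrange spectra]
{Drops of the local dimension in the Lagrange spectra of punctured tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical Lagrange spectrum is the spectrum of one hyperbolic once-punctured torus, and Markov's theorem holds for all such tori. Moreira asked whether the local Hausdorff dimension of the classical spectrum is non-decreasing on its derived set. We prove that the same question has a negative answer for an open and dense set of once-punctured tori. Concentration of dimension on the level sets of the Lagrange constant fails as well, on a subset of the spectrum of positive Hausdorff dimension. For a residual set of tori both failures occur arbitrarily close to $3$. The examples include subgroups of $PSL_2(\mathbb Q)$ arbitrarily close to the group that gives the classical spectrum. The classical case itself is not decided.
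\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical spectrum}
The Lagrange constant of an irrational number $\xi$ is
$$k(\xi)=\limsup_{a\in\Z,\ c\to\infty}\frac1{c^2|\xi-a/c|},$$
and its finite values form the \emph{Lagrange spectrum} $\cL$. Markov proved that $\cL\cap(-\infty,3)$ is a sequence increasing to $3$. Above $3$ the size of the spectrum is measured by the functions
\begin{gather*}
L(t)=HD(\cL\cap(-\infty,t)),\qquad D(t)=HD(k^{-1}(-\infty,t)),\\
L^{\loc}(t)=\lim_{\delta\to0^+}HD(\cL\cap(t-\delta,t+\delta)),
\end{gather*}
where $HD$ denotes Hausdorff dimension. Moreira \cite{Mo} proved that $L=\min\{1,2D\}$ is continuous and is positive after $3$. He asked whether $L^{\loc}$ is non-decreasing on the set $\cL'$ of accumulation points of $\cL$. This is equivalent to the equality $L^{\loc}=L$ on $\cL'$, see \cite{EJM}.

A related property is the \emph{concentration of dimension} at $t$, that is, the equality $HD(k^{-1}(t))=D(t)$. Moreira and Villamil \cite{MV} proved it on the closure of the interior of $\cL$. Silva Villamil \cite{SV} then showed that, outside a countable set, $\cL\cap(3,\infty)$ splits into a set $\mathcal J$ on which both equalities hold and a set $\tilde{\mathcal J}$ on which both fail. He also obtained such a decomposition for dynamical spectra of conservative horseshoes. His work leaves open whether $\tilde{\mathcal J}$ meets $\cL'$.

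Erazo, Jeffreys and Moreira \cite{EJM} proved both equalities at the points of $\cL'$ in thirteen explicit intervals, the first of which begins at $3.05082$. The general question is still recorded as open in \cite{EMM}, where it is noted that the expected topological description of $\cL'$ depends on it. The local dimension of the \emph{Markov} spectrum is known to drop \cite{MM}, but the known drops come from non-recurrent orbits and lie in gaps of $\cL$.

\subsection{Spectra of punctured tori}
Let $G\subset PSL_2(\R)$ uniformize a once-punctured torus of finite area, normalized so that the stabilizer of $\infty$ is generated by $z\mapsto z+6$. For $\xi\in\R\setminus G(\infty)$ put
$$k_G(\xi)=\limsup_{c\to\infty}\frac1{c^2|\xi-a/c|},\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\in G.$$
The marked groups $G=G_\zeta$ are parametrized by the points $\zeta$ of a two-dimensional Teichm\"uller space $\Delta$. We write $k_\zeta$ for $k_{G_\zeta}$, and we define $\cL_\zeta$, $L_\zeta$, $D_\zeta$ and $L^{\loc}_\zeta$ from $k_\zeta$ as above.

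The commutator subgroup of $PSL_2(\Z)$ is one of these groups. Its quotient is called the \emph{modular torus}, and its spectrum is exactly $\cL$. Cohn \cite{Co} introduced this torus into Markov's theory. Schmidt \cite{Sc} and Haas \cite{Ha} extended Markov's theorem to the whole family: for every $\zeta$, the part of $\cL_\zeta$ below $3$ consists of the numbers $3\tanh(\ell/2)$, where $\ell$ is the length of a simple closed geodesic. It is therefore natural to ask Moreira's question for every $\zeta\in\Delta$.

\subsection{Statement of the main theorems}

\begin{theorem}\label{T1}
For every $\epsilon>0$ there is an open and dense set $\mathcal U_\epsilon\subset\Delta$ with the following property. For each $\zeta\in\mathcal U_\epsilon$ there are an open interval $J\subset(3,3+\epsilon)$ and a point $t\in\cL_\zeta'\cap J$ such that
\begin{itemize}
\item $L^{\loc}_\zeta(t)=0$ and $HD(k_\zeta^{-1}(t))=0$,
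\item $L_\zeta$ and $D_\zeta$ are constant and positive on $J$,
\item $L^{\loc}_\zeta(s)<L_\zeta(s)$ and $HD(k_\zeta^{-1}(s))<D_\zeta(s)$ for every $s\in J$,
\item $HD(\cL_\zeta\cap J)>0$.
\end{itemize}
In particular, $L^{\loc}_\zeta$ is not non-decreasing on $\cL'_\zeta$.
\end{theorem}

Thus, for these tori, the analogue of Silva Villamil's set $\tilde{\mathcal J}$ has positive Hausdorff dimension.

\begin{theorem}\label{T2}
\
\begin{itemize}
\item For $\zeta$ in a residual subset of $\Delta$, every interval $(3,3+\epsilon)$ contains points of $\cL_\zeta'$ at which $L_\zeta^{\loc}$ is zero and points at which it is positive.
\item The groups $G_\zeta\subset PSL_2(\mathbb Q)$ for which $L^{\loc}_\zeta$ is not non-decreasing on $\cL'_\zeta$ are dense in $\Delta$. In particular, they accumulate at the modular torus.
\end{itemize}
\end{theorem}

These theorems do not settle the question for the modular torus. We comment on that case in Section \ref{classical}.

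The proof constructs a closed geodesic and a homoclinic geodesic whose union is isolated from all other geodesics that enter the cusp no further than they do. The homoclinic geodesic follows a convex lattice polygon, turns back, and retraces the polygon symmetrically. Several ingredients have classical models. Lemma \ref{corner} is the torus form of the identity $[2;2,z]+[0;1,1,z]=3$, on which the study of $\cL$ near $3$ rests \cite{Bo,EGMR}. Forcing a periodic word to repeat itself is Freiman's method, see \cite{MM}. Inequality \eqref{sum} is a form of a minimization lemma in \cite{MMV}. The polygon is of the kind introduced by Jarn\'{\i}k \cite{Ja}, and the description of convex lattice paths by Christoffel words is from \cite{BLPR}.

\section{Preliminaries}

\subsection{Coordinates}
Let $\Delta=\{(p,q):p,q>0,\ p+q<3\}$ and $r=3-p-q$. For $\zeta=(p,q)$ define
$$A(z)=\frac{p(z-q)}{3-p-z},\quad B(z)=\frac{q(z+p)}{z+3-q},\quad S(z)=-\frac{pq}z,\quad T(z)=z+3.$$
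Direct computation gives
\begin{equation}\label{relations}
SAS=A^{-1},\qquad SBS=B^{-1},\qquad AB=ST,\qquad BA=ST^{-1}.
\end{equation}
Hence $A^{-1}B^{-1}AB=T^2$. The maps $A$ and $B$ pair the opposite sides of the ideal quadrilateral $Q$ with vertices $\infty,-p,0,q$. So $G_\zeta=\langle A,B\rangle$ is a normalized punctured torus group with fundamental domain $Q$. The maps $S$ and $T$ normalize $G_\zeta$ and preserve the tiling by copies of $Q$.

The traces of $A$, $B$ and $AB$ are
$$(t_1,t_2,t_3)=\Big(\frac3{\sqrt{pr}},\frac3{\sqrt{qr}},\frac3{\sqrt{pq}}\Big),\qquad\text{so that}\qquad p=\frac{3t_2}{t_1t_3},\quad q=\frac{3t_1}{t_2t_3}.$$
They run once through the positive solutions of $t_1^2+t_2^2+t_3^2=t_1t_2t_3$. By Fricke's parametrization (see \cite{Go}), $\Delta$ is the Teichm\"uller space. The modular torus is the point $(1,1)$. Replacing $(A,B)$ by another basis of the free group is a real-analytic change of coordinates on $\Delta$. It does not affect the spectrum or the dimension functions.

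Put $\alpha=\log(3/p)$ and $\beta=\log(3/q)$. We shall use the basis $(A^{n-1}B,A^nB)$ for large $n$. Write $\tr(A^nB)=\gamma\mu^n+\gamma'\mu^{-n}$, where $\mu>1$ and $\gamma,\gamma'>0$ are analytic functions on $\Delta$, and let $\psi=\log\gamma/\log\mu$. In the new basis $t_3=t_1t_2-\tr A$. Hence the new coordinates satisfy
\begin{equation}\label{basis}
\alpha=2(n-1+\psi)\log\mu+O(\mu^{-2n}),\qquad \beta=2(n+\psi)\log\mu+O(\mu^{-2n}),
\end{equation}
uniformly on compact sets. The function $\psi$ is not constant, since replacing $B$ by $AB$ increases it by $1$.

\subsection{Cutting sequences and heights}
We use the letters $0,1,\bar0,\bar1$ for $A,B,A^{-1},B^{-1}$, and write $g_w$ for the product represented by a word $w$. All words are reduced. A word is \emph{positive} if it uses only $0$ and $1$. We write $w^T$ for the reversed word, and $\bar w$ for the word in which each letter is replaced by its inverse.

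Let $J_{\bar1}=[-\infty,-p]$, $J_0=[-p,0]$, $J_1=[0,q]$ and $J_{\bar0}=[q,\infty]$. An infinite word $x=x_1x_2\dots$ determines the point
$$\theta(x)=\bigcap_{j\ge1}g_{x_1\dots x_{j-1}}(J_{x_j}).$$
The order of the points $\theta(x)$, and the action of $S$ and $T$ on their words, do not depend on $\zeta$. The maps $A$ and $B$ are increasing on $I=[-p,q]$ and send $I$ into itself. For a positive word $w$ we have
\begin{equation}\label{order}
\theta(w0x)\le g_w(0)\le\theta(w1y).
\end{equation}
The first inequality is strict if $x$ is positive, and the second if $y$ is positive.

A bi-infinite word $\omega=x^Ty$ is the cutting sequence of the geodesic from $S\theta(x)$ to $\theta(y)$, which crosses $Q$. The \emph{height} of a geodesic with endpoints $\xi,\xi'$ at the cusp $g(\infty)$, $g\in G_\zeta$, is $|g^{-1}\xi-g^{-1}\xi'|$. Let $f_\zeta(\omega)\in(0,\infty]$ be the largest of the heights at the four vertices of $Q$. We set $f_\zeta=\infty$ when an endpoint is a vertex of $Q$. Then $f_\zeta(\omega)$ is continuous in $(\zeta,\omega)$, and it is the same for $\omega$, $\omega^T$ and $\bar\omega$.

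The vertical sides of the tiling lie over $\{-p,q\}+3\Z$. So a geodesic of height greater than $3$ at a cusp crosses at least two consecutive sides ending there. If $\sigma$ is the shift, it follows that
$$k_\zeta(\theta(y))=\limsup_{j\to\infty}f_\zeta(\sigma^j(x^Ty))$$
whenever one of the two sides exceeds $3$. We put
$$\Sigma_{\zeta,t}=\{\omega:f_\zeta(\sigma^j\omega)\le t\text{ for all }j\in\Z\}.$$

A \emph{corner} of $\omega$ is an occurrence of $01$ or $10$. At a corner we write $\omega=x^T01y$ or $\omega=y^T10x$. Thus $x$ is always the half next to the letter $0$.

\begin{lemma}\label{corner}
The two sides crossed at a corner have a common vertex, and the height there is $3+\theta(y)-\theta(x)$. If $\omega$ is positive, every height greater than $3$ is the height of a corner.
\end{lemma}

\begin{proof}
By symmetry take $\omega=x^T01y$. The endpoints are $S\theta(x)$ and $AB\theta(y)$, and the common vertex is $0=AB(\infty)$. By \eqref{relations}, $(AB)^{-1}$ sends the endpoints to $\theta(x)-3$ and $\theta(y)$. Moreover $\theta(x)-3\le q-3<-p\le\theta(y)$. A height greater than $3$ requires two adjacent sides to be crossed consecutively, and these crossings are recorded by two different letters.
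\end{proof}

For a finite positive word $w$, let $[w]\in\Z^2$ count its zeros and its ones. For $\xi=(\xi_0,\xi_1)$ put $|\xi|=\xi_0+\xi_1$. A corner is \emph{sharp} if $x=w0\dots$ and $y=w1\dots$ for a positive word $w$. Its \emph{vector} is then $[w01]$, and its \emph{window} is the factor $0w^T01w1$ or $1w^T10w0$ centred at it. In a positive word, a corner that is not sharp has height at most $3$.

\begin{lemma}\label{size}
Suppose that $p$ is small and that $1\le p/q\le C_0$. Let $x=w0x'$ and $y=w1y'$, where $w$ is positive and each of $x',y'$ begins with two positive letters. Then, with $\xi=[w01]$,
$$\log(\theta(y)-\theta(x))=\log6-\alpha\xi_0-\beta\xi_1+O_{C_0}(|\xi|p).$$
\end{lemma}

\begin{proof}
The points $\theta(x')$ and $\theta(y')$ lie in $A(I)\cup B(I)\subset[-p^2,p^2]$. Hence $B\theta(y')-A\theta(x')=\frac23pq(1+O(p))$. On $I$ we have $A'=\frac p3(1+O(p))$ and $B'=\frac q3(1+O(p))$.
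\end{proof}

If $c$ is a positive palindrome, then $g_cS$ is an involution by \eqref{relations}. So $g_cS(z)=o-\kappa/(z-o)$, where $o=g_c(0)$ and $\kappa>0$. Therefore
\begin{equation}\label{palindrome}
g_{c01}(z)=o-\frac{\kappa}{3+(z-o)},\qquad g_{c10}(z)=o+\frac{\kappa}{3-(z-o)}.
\end{equation}
In particular, the reflection $z\mapsto 2o-z$ conjugates these two maps.

\subsection{Geodesics of height close to 3}

\begin{lemma}\label{positive}
For all $\zeta\in\Delta$ and $s>3$ we have $HD(\cL_\zeta\cap(3,s))>0$ and $D_\zeta(s)>0$.
\end{lemma}

\begin{proof}
By \eqref{basis} we may choose a basis in which $3+p+q<s$ and $A,B$ contract $I$. Every positive word $y$ then satisfies $k_\zeta(\theta(y))<s$, so $D_\zeta(s)>0$.

For $z=z_1z_2\dots$ with $z_i\in\{01,001\}$, consider the word $\prod_{j\ge1}0^j111z_1\dots z_j$. The heights of the corners just before the blocks $111$ tend to $3+\theta(11z)-\theta(0^\infty)$. At every other corner $y$ begins with $0$ or with $110^j$, and $\theta(x)\ge\theta(0^\infty)$. So this limit is the Lagrange constant of the word. As $z$ varies we obtain a regular Cantor set in $\cL_\zeta\cap(3,s)$.
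\end{proof}

For a fixed word and a fixed cusp, the height is a function of $\zeta$. The next lemma says that near $3$, for almost every torus, an equality of heights is an identity on $\Delta$. Its statement does not depend on the basis.

\begin{lemma}\label{generic}
Let $\mathcal B$ be an open disc with compact closure in $\Delta$. There is $\epsilon_0>0$ such that, for each real-analytic $\tau:\Delta\to\R$, almost every $\zeta\in\mathcal B$ has the following property. If a word in $\Sigma_{\zeta,3+\epsilon_0}$ has height $\tau(\zeta)$ at some cusp, then this height equals $\tau$ on all of $\Delta$.
\end{lemma}

\begin{proof}
The compact subshifts $\Sigma^\epsilon=\bigcup_{\zeta\in\overline{\mathcal B}}\Sigma_{\zeta,3+\epsilon}$ decrease to $\Sigma^0$. We first show that $\Sigma^0$ has zero entropy.

Suppose that $\omega\in\Sigma_{\zeta,3}$ contains both $1$ and $\bar1$, and take a shortest factor containing both. After inverting generators it is $10^j\bar1$ with $j\ge1$. At its corner we have $\theta(y)\le\theta(x)<A^{j-1}(-p)$, since the endpoints are not cusps. This forces $y=0^i\bar1\dots$ with $i<j$, contrary to minimality. Likewise $\omega$ does not contain both $0$ and $\bar0$. So, after inverting generators, $\omega$ is positive and has no sharp corner. This is Markov's property, which is equivalent to being balanced \cite{Re}. There are $O(j^3)$ balanced words of length $j$ \cite[Chapter 2]{Lo}. Hence $\Sigma^0$ has zero entropy, and the entropy of $\Sigma^\epsilon$ tends to $0$ with $\epsilon$.

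The geodesic of a word in $\Sigma^1$ crosses a bounded number of sides at each cusp. It therefore stays in a compact part of the torus, uniformly for $\zeta$ in any compact subset of $\Delta$. Thus the matrix products along these words grow at a uniform exponential rate, which means that they form a uniformly hyperbolic cocycle \cite{Yo}. Invariant cones persist for nearby complex $\zeta$, and the endpoints are exponentially fast uniform limits of rational functions of $\zeta$. So the height $h_{\omega,e}$ of $\omega\in\Sigma^1$ at a vertex $e$ of $Q$ is real-analytic on $\Delta$. There is also $\vartheta<1$ such that, on a complex neighbourhood of $\overline{\mathcal B}$,
$$|h_{\omega,e}-h_{\omega',e}|\le C\vartheta^j\qquad\text{if $\omega$ and $\omega'$ agree on $[-j,j]$}.$$
By Cauchy's estimates each derivative satisfies a bound of the same form. Choose $\epsilon_0<1$ so that $\Sigma^{\epsilon_0}$ has $o(\vartheta^{-j})$ words of length $2j+1$.

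If $\Phi_\omega=h_{\omega,e}-\tau$ vanishes at $\zeta$ but not identically, then some derivative $\partial^\nu\Phi_\omega$ vanishes at $\zeta$ and has non-zero gradient there. Fix $e$, $\nu$ and $\delta>0$. Consider the points $\zeta\in\mathcal B$ at which this happens for some $\omega\in\Sigma^{\epsilon_0}$, with gradient of norm at least $\delta$. Choosing one word in each cylinder of length $2j+1$, we cover these points by $o(\vartheta^{-j})$ sets of the form
$$\{\zeta\in\mathcal B:\ |\partial^\nu\Phi_\omega|\le C_\nu\vartheta^j,\ |\nabla\partial^\nu\Phi_\omega|\ge\delta/2\}.$$
Each has area $O(\vartheta^j)$, because the second derivatives of $\partial^\nu\Phi_\omega$ are uniformly bounded. So the points considered form a null set. A countable union over $e$, $\nu$ and $\delta$ finishes the proof.
\end{proof}

\subsection{Lattice paths}
We draw a positive bi-infinite word as a lattice path, with a step $(1,0)$ for the letter $0$ and a step $(0,1)$ for the letter $1$. Let $\Omega$ be the set of lattice points on or below the path. These are the vertices of the path and their translates by positive multiples of $(1,-1)$.

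The \emph{centre} $O$ of a corner $10$ is the vertex between its two steps, so $O\in\Omega$. The centre of a corner $01$ is that vertex translated by $(-1,1)$, so $O\notin\Omega$. Suppose that $x\neq y$, let $w$ be their longest common prefix, and put $\xi=[w01]$. Following the path in both directions gives two facts.
\begin{itemize}
\item[(P1)] If $\xi'\in\Z^2$ and $0<|\xi'|<|\xi|$, then exactly one of $O\pm\xi'$ belongs to $\Omega$.
\item[(P2)] If the corner is sharp, then $O\pm\xi$ both belong to $\Omega$ when $O$ does not, and neither belongs to $\Omega$ when $O$ does. At a corner $10$ that is not sharp, $O\pm\xi$ both belong to $\Omega$.
\end{itemize}

Let $s$ be a primitive vector with positive coordinates. The \emph{Christoffel word} $C_s$ is the highest lattice path from $0$ to $s$ that stays on or below the segment $[0,s]$. It has the form $C_s=0c_s1$ with $c_s$ a palindrome \cite[Chapter 2]{Lo}. Both $C_s$ and $C_s^T$ represent the simple closed curve of homology class $s$.

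\section{Proof of the main theorems}

Fix $\epsilon>0$ and an open disc $\mathcal B$ with compact closure in $\Delta$. We assume that $\epsilon$ is at most the number $\epsilon_0$ of Lemma \ref{generic}. For Theorem \ref{T1} it suffices to find a non-empty open subset of $\mathcal B$ on which its conclusion holds.

We first construct a word $\Gamma$ with two distinguished heights $\tau_u$ and $\tau_v$, and find a torus in $\mathcal B$ where they are equal. Near this torus we show that the orbit closure of $\Gamma$ is isolated in $\Sigma_{\zeta,\tau_v}$. Then we perturb so that no other word in $\Sigma_{\zeta,\tau_v}$, apart from symmetric copies, reaches the height $\tau_v$.

\subsection{Choice of a basis}
The analytic function $\psi$ is not constant. So $\mathcal B$ contains a closed segment at whose ends $\psi$ lies on opposite sides of a reduced fraction $h/d$, $d>0$. For large $n$ define the coprime positive integers
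$$a=(n-1)d+h,\qquad b=nd+h.$$
From now on we use the basis $(A^{n-1}B,A^nB)$, and $A,B,p,q,\alpha,\beta$ refer to it. By \eqref{basis}, uniformly on $\mathcal B$, the number $p$ is exponentially small in $n$, we have $1<p/q\le C_0$, and
\begin{equation}\label{sign}
a\beta-b\alpha=2(h-d\psi)\log\mu+o(1)\qquad(n\to\infty).
\end{equation}

The \emph{weight} of a vector is $N(\xi)=a\xi_0+b\xi_1$. The weight of a positive word $w$ is $N([w])$, and the weight of a sharp corner is that of its vector. The window of a sharp corner has twice the weight of the corner. Put
$$m=2a+b-3,\qquad l=a+b-2,\qquad u=(m,m+1),\qquad v=(2l+1,l).$$
The vectors $u$ and $v$ are primitive, and $v-u=(b,-a)$. So they are consecutive lattice points on the line $N=R$, where
$$R=m(a+b)+b=l(2a+b)+a=O(n^2).$$
Their palindromes are
$$c:=c_u=1(01)^{m-1},\qquad c_v=(001)^{l-1}00 .$$

\subsection{A homoclinic word}
Let $\mathcal F$ be the set of primitive vectors $s$ with positive coordinates and $N(s)\le R$, ordered by decreasing slope. Put $n_s=\lfloor R/N(s)\rfloor$ and
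$$\Pi={}^\infty1\ \prod_{s\in\mathcal F}C_s^{\,n_s}\ 0^\infty .$$
For this word $\Omega=K\cap\Z^2$, where $K$ is the convex region bounded by a vertical ray, the edges $n_ss$, and a horizontal ray.

\begin{lemma}\label{polygon}
\
\begin{enumerate}
\item $\Pi$ has no sharp corner of weight at most $R$.
\item If $0w$ is a prefix of the block $C_s^{n_s}$, then this block is preceded in $\Pi$ by $w^T1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P2) and convexity no corner $01$ is sharp. Suppose that a corner $10$ is sharp, with vector $js$, where $s\in\mathcal F$ and $j\le n_s$. Then $O\pm js\notin K$. If $j>1$, one of $O\pm s$ is also outside $K$, by (P1). In both cases the line $O+\R s$ contains at most $j$ lattice points of $K$.

We claim that every lattice line of direction $s$ which meets $K$ contains at least $n_s+1$ lattice points of $K$. This is clear for the line through the edge $[V,V+n_ss]$. Let $s'$ and $s''$ be the vectors before and after $s$ in $\mathcal F\cup\{(0,1),(1,0)\}$. Each forms a basis of $\Z^2$ with $s$, because the triangle that it spans with $0$ and $s$ lies in $\{N\le R\}$ and so contains no other lattice point. Hence the points $V-s'$ and $V+n_ss+s''$ of $K$ lie on the next lattice line. Their difference is $is$ for an integer $i\ge n_s+1$. Since $K$ contains its translates to the right, all later chords are at least as long. This proves the claim, and (1) follows.

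(2) The block begins at a corner $10$ whose centre is an extreme point of $K$. Suppose that $x$ and $y$ first differ inside the block. The block ends with $1$, so the vector $\xi$ of (P2) has $N(\xi)\le n_sN(s)\le R$. By (1) the corner is not sharp. Then $O\pm\xi\in K$, which is impossible at an extreme point.
\end{proof}

We shall use part (2) in two ways. First, $C_u$ and $C_v$ are preceded in $\Pi$ by $1c1$ and $1c_v1$, respectively. Second:
\begin{itemize}
\item[(M)] If $0w1$ is a prefix of the block $C_s^{n_s}$, then replacing its last letter by $0$ creates a sharp corner with vector $[0w1]$, whose window ends at the replaced letter.
\end{itemize}

Let $W$ be the product of the blocks $C_s^{n_s}$ from $s=u$ up to, but not including, $s=v$. The vector after $u$ in $\mathcal F$ is $(1,1)$, and the vector before $v$ is $(2,1)$. So
$$W=(01)^m1\cdot(01)^m\cdot00\cdots(001)^l .$$
Each block of $W$ other than $C_u$ has weight less than $R$, since no lattice point of the line $N=R$ lies between $u$ and $v$. Define
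$$\Gamma={}^\infty(0c0\,1c1)\ W\ 0c_v0\ W^T\ (1c1\,0c0)^\infty .$$
For $s=u,v$, let $\pi_s$ be the periodic word with period $0c_s0\,1c_s1$. The word $\Gamma$ is a palindrome, and its orbit closure $Y$ consists of the shifts of $\Gamma$ and of $\pi_u$. Read from left to right, $\Gamma$ first differs from $\pi_u$ at the last letter of $C_u=0c1$, where it has $1$ in place of $0$. We call this letter the \emph{exit}.

Put $x_u=(c01c10)^\infty$ and $y_u=(c10c01)^\infty$. Cutting $\Gamma$ at the last junction $0c0|1c1$ before $W$, and around its middle, we write
$$\Gamma=x_u^T\,01\,y_*=Z^T\,10\,c_v\,01\,Z,\qquad y_*=c10\,c10\,c00\dots,\qquad Z=c_v1\dots$$
We call the two corners next to this copy of $c_v$ \emph{central}. Define analytic functions on $\Delta$ by
$$\tau_u=3+\theta(y_*)-\theta(x_u),\qquad \tau_v=3+\theta(Z)-\theta(c_v01Z).$$

\begin{lemma}\label{admissible}
The central corners of $\Gamma$ have height $\tau_v$. Every other sharp corner of $\Gamma$ of weight at most $R$ has height at most $\tau_u$.
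\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{corner}. For $s=u,v$, the set $\Omega$ of $\pi_s$ consists of the lattice points strictly below a lattice line of direction $s$, and of every second lattice point on that line. By (P2), the centre of a sharp corner lies on the line. So the sharp corners of $\pi_s$ are the junctions between the blocks $0c_s0$ and $1c_s1$.

Consider a window in $\Gamma$ of weight at most $2R$. Up to reversal there are three cases.
\begin{itemize}
\item It ends before the exit. Then it is a factor of $\pi_u$.
\item It ends at or after the exit, but before the last letter of $0c_v0$. The word $0\,1c1\,0c1$ has weight greater than $2R$, so the window lies in $1c1\,W\,0c_v$. This is a factor of $\Pi$, so Lemma \ref{polygon} excludes this case.
\item It contains $0c_v0$. The word $1c_v1\,0c_v0$ has weight $2R$, so the window lies in the factor $1c_v1\,0c_v0\,1c_v1$ of $\pi_v$. Its corner is central.
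\end{itemize}
It remains to look at the junctions in the left tail. At a junction $0c0|1c1$ we have $x=x_u$ and $\theta(y)\le\theta(y_*)$. At a junction $1c1|0c0$ we have $y=y_u$ and $\theta(x)\ge\theta(x_u)$. Since $\theta(y_u)<\theta(y_*)$, both heights are at most $\tau_u$.
\end{proof}

Let $Z_1,Z_2$ be words beginning with a positive letter, with $\theta(Z_i)\ge\theta(Z)$. By Lemma \ref{corner}, the heights $h_1,h_2$ of the two displayed corners of $Z_1^T10c_v01Z_2$ satisfy
\begin{equation}\label{sum}
h_1+h_2=6+\sum_{i=1,2}\big(\theta(Z_i)-g_{c_v01}(\theta(Z_i))\big)\ge2\tau_v
\end{equation}
on $\mathcal B$, because $g_{c_v01}$ is a contraction of $I$. Equality holds only if $\theta(Z_1)=\theta(Z_2)=\theta(Z)$.

\subsection{Choice of the torus}

\begin{lemma}\label{tuning}
If $n$ is large, there is $\zeta_0\in\mathcal B$ in the closure of $\{\tau_v>\tau_u\}$ with $\tau_u(\zeta_0)=\tau_v(\zeta_0)$. There are also $\eta>0$ and an open neighbourhood $\mathcal V\subset\mathcal B$ of $\zeta_0$ on which $3<\tau_v<3+\epsilon$ and the following hold.
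\begin{enumerate}
\item In a positive word, every corner other than the sharp corners of weight at most $R$ has height less than $\tau_v-\eta$.
\item If $x,y$ are as in Lemma \ref{size} and $N([w01])<R$, then $3+\theta(y)-\theta(x)>\tau_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The corners defining $\tau_u$ and $\tau_v$ have vectors $u$ and $v$. By Lemma \ref{size}, $3<\tau_v<3+\epsilon$ on $\mathcal B$ for large $n$, and
$$\log\frac{\tau_v-3}{\tau_u-3}=a\beta-b\alpha+O(Rp).$$
By \eqref{sign} this has opposite signs at the ends of our segment. Let $\zeta_0$ be a zero on the segment which is a limit of points with $\tau_v>\tau_u$.

At $\zeta_0$ we have $a\beta-b\alpha=O(Rp)$. So for $N(\xi)\le2R$, Lemma \ref{size} gives
$$\log\frac{\theta(y)-\theta(x)}{\tau_v-3}=\frac\alpha a\,(R-N(\xi))+O(R^2p).$$
Here $\alpha/a\ge1/R$, while $R^3p\to0$ as $n\to\infty$. Fix $n$ so large that the error is less than $1/(2R)$. Since $N$ takes integer values, (2) holds at $\zeta_0$ with a uniform margin.

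For a sharp corner of weight greater than $R$ in a positive word, let $w'$ be the shortest prefix of $w$ with $N([w'01])>R$. Then $\theta(y)-\theta(x)\le\theta(w'1^\infty)-\theta(w'0^\infty)$. The same estimate gives (1) at $\zeta_0$ with a uniform margin. Both statements persist near $\zeta_0$ by uniform continuity.
\end{proof}

We write $X_\zeta=\Sigma_{\zeta,\tau_v(\zeta)}$ and $\mathcal V^+=\mathcal V\cap\{\tau_v>\tau_u\}$. The open set $\mathcal V^+$ remains non-empty when $\mathcal V$ is replaced by a smaller neighbourhood of $\zeta_0$. By Lemmas \ref{admissible} and \ref{tuning}, $Y\subset X_\zeta$ for $\zeta\in\mathcal V^+$.

Call a word \emph{tame} if it is positive and contains neither $0000$ nor $1111$. The word $\Gamma$ is tame, because the Christoffel words in $W$ have slopes in $[\frac12,2)$. The next lemma lets us ignore the letters $\bar0$ and $\bar1$.

\begin{lemma}\label{tame}
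Let $\zeta\in\mathcal V$ and $\omega\in X_\zeta$. The three letters on each side of a tame factor of $\omega$ of length $20$ are positive. Consequently, a tame left half of $\omega$ together with the next letter does not contain the window of a sharp corner of weight less than $R$.
\end{lemma}

\begin{proof}
Suppose that one of the next three letters is not positive. The first such letter is a $\bar1$ following a $0$, or a $\bar0$ following a $1$. In the first case, at the last corner before it we have $x=0^j\bar1\dots$ and $y=0^i1y'$, where $i\le5$ and $y'$ begins with two positive letters. Since $\theta(x)\le A^j(-p)<\theta(0^\infty)$, the height exceeds $3+\theta(y)-\theta(0^\infty)$. As $N([0^i01])<R$, this exceeds $\tau_v$ by Lemma \ref{tuning}(2), a contradiction. The second case is the same with $1^\infty$ in place of $0^\infty$. The letters on the left are treated by reversal. The last assertion now follows from Lemma \ref{tuning}(2).
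\end{proof}

\subsection{Isolation of the homoclinic orbit}

\begin{proposition}\label{exits}
If $\omega\in X_{\zeta_0}$ has a left half in common with $\pi_u$, then $\omega\in Y$.
\end{proposition}

\begin{proof}
Recall that $\tau_u=\tau_v$ at $\zeta_0$. Suppose that $\omega$ is not the periodic continuation of this left half. By Lemma \ref{tame}, the first letter at which it differs is positive.

\smallskip
\emph{Case 1: this letter is $0$ in place of $1$.} Take the last junction $1c1|0c0$ before this letter and write $\omega=y_u^T10x$ there. Then $x$ first differs from $c01c1$ by having $0$ in place of $1$. Let $F=g_{c01}$ and $\hat F=g_{c10}$. We claim that
\begin{equation}\label{down}
\theta(x)\le g_{c01c01c1}(0)=FF\hat F(q).
\end{equation}
The equality holds because $A(q)=0$. By \eqref{order} and Lemma \ref{tame}, the inequality can fail only if $x$ begins with $c01c01$ and then first differs from $c10$ by having $1$ in place of $0$. If this happens inside $c$, the corner $01$ just before that copy of $c$ is sharp of weight less than $R$. If it happens at the last letter, it produces the window $010111$. Both possibilities contradict Lemma \ref{tame}. This proves \eqref{down}.

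Let $o=g_c(0)$. Since $c$ begins with $1$, we have $0<o<q$. By \eqref{palindrome}, the reflection $z\mapsto2o-z$ exchanges $F$ with $\hat F$, and hence $\theta(x_u)$ with $\theta(y_u)$. So the height of the junction is at least
$$3+\theta(y_u)-FF\hat F(q)=3+\hat F\hat FF(2o-q)-\theta(x_u).$$
On the other hand, $y_*=c10c10c00\dots$ and $B(-p)=0$ give $\theta(y_*)\le\hat F\hat FF(-p)$. As $q<p$, we have $-p<2o-q<q$. Thus the height exceeds $\tau_u$, and this case cannot occur.

\smallskip
\emph{Case 2: this letter is $1$ in place of $0$.} Write $\omega=x_u^T01y$ at the last junction $0c0|1c1$ before this letter. Then $y$ first differs from $c10c0$ by having $1$ in place of $0$. The height is at most $\tau_u$, so $\theta(y)\le\theta(y_*)$. Hence $y$ begins with $c10c1$, and $\omega$ agrees with $\Gamma$ up to and including the exit.

Suppose that $\omega\ne\Gamma$. By Lemma \ref{tame} and the inequality $\theta(y)\le\theta(y_*)$, the first difference is a $0$ in place of a $1$. If it lies in $W0c_v$, then (M) gives a sharp corner of weight less than $R$, contrary to Lemma \ref{tame}. Here (M) applies because the window lies within the stretch $1c1\,W\,0c_v$ that $\Gamma$ shares with $\Pi$. If the first difference comes later, then $\omega=Z^T10x$ with $\theta(x)<\theta(c_v01Z)$, and this corner has height greater than $\tau_v$. Therefore $\omega=\Gamma$.
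\end{proof}

\begin{proposition}\label{isolation}
After shrinking $\mathcal V$, there is $j_*$ such that for all $\zeta\in\mathcal V$, every $\omega\in X_\zeta$ which shares a factor of length $j_*$ with $\Gamma$ belongs to $Y$.
\end{proposition}

\begin{proof}
Otherwise there are $\zeta_j\to\zeta_0$ and $\omega_j\in X_{\zeta_j}\setminus Y$ converging to a point of $Y$. Every limit of shifts of the $\omega_j$ belongs to $X_{\zeta_0}$.

Suppose that the limit is periodic. Passing to a subsequence, and reversing the words if necessary, we may assume that each $\omega_j$ differs from it on the right. Shift the first such difference to the origin and take a limit. By Proposition \ref{exits} the new limit is a shift of $\Gamma$. So we may assume that $\omega_j\to\Gamma$. Write $\omega_j=Z_1^T10c_v01Z_2$.

Suppose that $Z_2\ne Z$ for infinitely many $j$. The first difference moves to infinity along the periodic tail. Shifting it to the origin and taking a limit, we find by Proposition \ref{exits} that it is an exit. So for large $j$ it is a $1$ in place of a $0$, and $\theta(Z_2)>\theta(Z)$. The same applies to $Z_1$. Since $\omega_j\neq\Gamma$, inequality \eqref{sum} is strict for large $j$. This contradicts $\omega_j\in X_{\zeta_j}$.
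\end{proof}

\subsection{Uniqueness of the extremal geodesic}
We must still exclude that the height $\tau_v$ is reached by a geodesic far from $Y$.

\begin{lemma}\label{edge}
Suppose that $c_v01Z$ begins with $we$ and that $Z$ begins with $w'e$, where $e$ is a letter and $[w]=[w']$. Then $w=w'$ is a proper prefix of $c_v$.
\end{lemma}

\begin{proof}
The two words begin with $c_v0$ and $c_v1$. So if the conclusion fails, $w$ has length at least $|v|=3l+1$. The equalities $[w]=[w']$ and $[we]=[w'e]$ then say that two factors of $Z$ of length $3l+1$, starting at consecutive places, both contain exactly $l$ ones. Since $Z$ does not contain $000$, their union must be the palindrome $(001)^l00$.

The periodic tails do not contain $00$, so this palindrome occurs in $W$. It contains neither $101$ nor $11$. Each Christoffel word in $W$ of slope greater than $\frac12$ ends at the last letter of an occurrence of $101$ or $11$. So the palindrome lies in one block of $W$. This is impossible, because its weight is $R+a$.
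\end{proof}

\begin{proposition}\label{unique}
For almost every $\zeta\in\mathcal V^+$, every $\omega\in X_\zeta$ with $f_\zeta(\omega)=\tau_v(\zeta)$ is a shift of $\Gamma$ or of $\bar\Gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{generic} we may assume that a height of $\omega$ equals $\tau_v$ on all of $\Delta$. Move the corresponding cusp to $\infty$, and write the endpoints as $\theta(x')<\theta(y')+3$. With $x=c_v01Z$ and $y=Z$ we have
\begin{equation}\label{identity}
\theta(y')-\theta(x')=\theta(y)-\theta(x)\qquad\text{on }\Delta.
\end{equation}
We examine this identity in two degenerations.

First let the length of the simple closed geodesic of class $v$ tend to zero. In \eqref{palindrome} for the palindrome $c_v$, both maps have trace $3/\sqrt\kappa$, so $\kappa\to9/4$. The interval
$$H=[\theta((c_v01)^\infty),\theta((c_v10)^\infty)]$$
has length $3-\sqrt{9-4\kappa}$, which tends to $3$. Meanwhile
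$$\theta(y)-\theta(x)\ge o-g_{c_v01}(\theta(Z))\ge\kappa/6 .$$
So $[\theta(x'),\theta(y')]$ meets $H+3\Z$ for some torus. The order of these points does not depend on the torus, so this holds for all tori. Applying a power of $T$, we may assume that
\begin{equation}\label{meets}
[\theta(x'),\theta(y')]\cap H\ne\emptyset .
\end{equation}

Return to the given $\zeta$. Let $w_0$ consist of the first $20$ letters of $c_v$. The interval $H$ lies in $g_{w_0}(I)$, at distance at least a constant times $q^{21}$ from its ends. The interval $[\theta(x'),\theta(y')]$ has length $\tau_v-3\le q^l$. As $n$ is large, $x'$ and $y'$ begin with $w_0$. So $x'^T01y'$ is reduced, and it equals $\omega$ up to shift, reversal and inversion of the letters. In particular it belongs to $X_\zeta$.

Suppose that $(x',y')\ne(x,y)$. By Lemma \ref{tame}, at a first difference between $x'$ and $x$, or between $y'$ and $y$, the new letter and the next two are positive. By \eqref{order} and \eqref{identity},
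$$\theta(x')-\theta(x)=\theta(y')-\theta(y)\ne0\qquad\text{on }\Delta.$$
Let $w$ and $w'$ be the longest common prefixes of $x,x'$ and of $y,y'$. The two differences have the same sign. So $w$ is followed in $x$ by the same letter as $w'$ is in $y$.

Now let $p\to0$, first with $q=p$ and then with $q=p/2$. Lemma \ref{size} gives $[w]=[w']$. By Lemma \ref{edge}, the words $x'$ and $y'$ both leave $c_v$ at the same place and with the same letter. By \eqref{order} this contradicts \eqref{meets}. Hence $x'^T01y'=\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\mathcal O$ be the set of $\zeta\in\mathcal V^+$ such that
$$f_\zeta<\tau_v(\zeta)\quad\text{on}\quad X_\zeta\setminus(Y\cup\bar Y).$$
It is non-empty by Proposition \ref{unique}. It is also open. Indeed, suppose that $\zeta_j\to\zeta\in\mathcal O$ and that $\omega_j\in X_{\zeta_j}$ satisfy $f_{\zeta_j}(\omega_j)=\tau_v(\zeta_j)$. All limit points of $(\omega_j)$ lie in $Y\cup\bar Y$. By Proposition \ref{isolation}, so does $\omega_j$ for large $j$.

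Fix $\zeta\in\mathcal O$ and put $t=\tau_v(\zeta)$. We show that the theorem holds for $\zeta$ and $t$.

\smallskip
\emph{Upper bounds.} Let $Y_j$ be the subshift of words all of whose factors of length $j$ occur in $\Gamma$. The word $\Gamma$ has $j+O(1)$ factors of length $j$. So the entropy $h_j$ of $Y_j$ is $O(j^{-1}\log j)$. Fix $j\ge j_*$. By compactness, for small $\delta>0$:
\begin{itemize}
\item every factor of length $j+1$ occurring in $\Sigma_{\zeta,t+\delta}$ occurs in $X_\zeta$,
\item if $\omega\in\Sigma_{\zeta,t+\delta}$ and $f_\zeta(\omega)\ge t-\delta$, then the central factor of $\omega$ of length $j$ occurs in $\Gamma$ or in $\bar\Gamma$.
\end{itemize}

Suppose that $|k_\zeta(\theta(y))-t|<\delta$. The bi-infinite limits of the shifts of $y$ lie in $\Sigma_{\zeta,t+\delta}$, and one of them has $f_\zeta\ge t-\delta$. So $y$, or $\bar y$, contains factors of $\Gamma$ of length $j$ arbitrarily far out. Far enough out, all its factors of length $j+1$ occur in $X_\zeta$. By Proposition \ref{isolation}, if such a factor begins with $j$ letters that occur in $\Gamma$, then the whole factor occurs in $\Gamma$. By induction, a tail of $y$ or of $\bar y$ is a right half of a word in $Y_j$.

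Let $K_j$ be the image under $\theta$ of these right halves. Since $A',B'\le\frac12$ on $I$, the upper box dimension of $K_j$ is at most $h_j/\log2$. We have shown that $k_\zeta^{-1}(t-\delta,t+\delta)$ is covered by countably many M\"obius images of $K_j$. As $Y_j$ is invariant under reversal, Lemma \ref{corner} also gives $\cL_\zeta\cap(t-\delta,t+\delta)\subset3+K_j-K_j$. Letting $j\to\infty$, we obtain
\begin{equation}\label{zero}
\lim_{\delta\to0}HD\big(k_\zeta^{-1}(t-\delta,t+\delta)\big)=\lim_{\delta\to0}HD\big(\cL_\zeta\cap(t-\delta,t+\delta)\big)=0 .
\end{equation}

By Lemma \ref{positive}, $L_\zeta$ and $D_\zeta$ are positive at $(3+t)/2$. So \eqref{zero} gives the first three assertions of the theorem for $J=(t-\delta,t+\delta)$ with $\delta$ small.

\smallskip
\emph{Lower bound.} Put $E=W0c_v0W^T$ and $P_i=1c1(0c0\,1c1)^i$. For a sequence $\mathbf i=(i_0,i_1,\dots)$ define $Z(\mathbf i)$ by
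$$1Z(\mathbf i)=W^TP_{i_0}EP_{i_1}E\cdots.$$
We allow the sequence to end with a term $\infty$, so that $Z(\infty)=Z$. An exit replaces $0$ by $1$. Hence $\theta(Z(\mathbf i))$ is strictly decreasing for the lexicographic order on $\mathbf i$.

Let $j$ be large, and consider a word $EP_{e_1}EP_{e_2}\cdots$ with all $e_\nu\ge j$. The non-central corners in $Y$ have height at most $\max\{\tau_u,t-\eta\}<t$. By continuity, far out in our word only the central corners of the copies of $E$ can have height $t$ or more. Such a corner has height
$$3+\theta(Z(\mathbf i))-g_{c_v01}(\theta(Z(\mathbf i')))+o(1),$$
where $\mathbf i$ and $\mathbf i'$ are the sequences of exponents read in the two directions.

Take $\mathbf j=(j,j_1,j_2,\dots)$ with $j_\nu\in\{j+1,j+2\}$. Let $(e_\nu)$ be the concatenation of the strings $(j+i,j,j_1,\dots,j_i)$ for $i=1,2,\dots$. The lexicographically smallest limit of the sequences $\mathbf i$ is $\mathbf j$, and it occurs together with $\mathbf i'=(\infty)$. So the Lagrange constant of this word is
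$$3+\theta(Z(\mathbf j))-g_{c_v01}(\theta(Z))>t .$$
As $j_1,j_2,\dots$ vary, these numbers form a regular Cantor set in $\cL_\zeta$. These Cantor sets converge to $t$ as $j\to\infty$. Thus $t\in\cL'_\zeta$ and $HD(\cL_\zeta\cap J)>0$.

Finally, by Lemma \ref{positive} and the countable stability of Hausdorff dimension, $L_\zeta^{\loc}(s)>0$ for some $s\in(3,t)$. Such an $s$ belongs to $\cL_\zeta'$. Since $L_\zeta^{\loc}(t)=0$, the function $L_\zeta^{\loc}$ is not non-decreasing on $\cL_\zeta'$. \qed

\subsection{Proof of Theorem \ref{T2}}
The first assertion holds on $\bigcap_{j\ge1}\mathcal U_{1/j}$, by Theorem \ref{T1} and the last paragraph of its proof.

For the second, use the original coordinates and take
$$(p,q,r)=\frac{3}{n_1^2+n_2^2+n_3^2}\,(n_1^2,n_2^2,n_3^2)$$
with positive integers $n_1,n_2,n_3$. These points are dense in $\Delta$, so those lying in $\mathcal U_1$ are dense as well. The matrices defining $A$ and $B$ are rational, and their determinants $pr$ and $qr$ are squares of rational numbers. Hence $G_\zeta\subset PSL_2(\mathbb Q)$. \qed

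\section{The classical Lagrange spectrum}\label{classical}

Markov's theorem, Lemma \ref{corner} and the combinatorics of Christoffel words are common to all once-punctured tori. Theorem \ref{T1} shows that they do not imply monotonicity of the local dimension, or concentration of dimension on the derived set, even in a small neighbourhood of $3$. By Theorem \ref{T2}, rationality of the group is not enough either. A positive answer to Moreira's question for $\cL$ would have to use a property of the modular torus that holds only on a nowhere dense subset of $\Delta$.

Our construction gives no evidence for a negative answer in the classical case. It needs the heights $\tau_u$ and $\tau_v$, which are attached to different simple closed curves, to agree with very high precision, and we obtain this by moving the torus. The proof does not decide whether such a coincidence occurs for a prescribed torus, or for Lebesgue almost every torus.

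\end{document}
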